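\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Var{\mathrm{Var}}
\def\Inf{\mathrm{Inf}}
\def\Tr{\mathrm{Tr}}
\def\A{\mathcal{A}}
\def\ind{\mathbf{1}}
\begin{document}

\title{Exact rates of Fisher information convergence for nonlinear statistics under four moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the Fisher information distance to the normal law for nonlinear statistics of independent random variables, without using Stein kernels, derivatives of the statistic or negative moments. For homogeneous sums of any degree, we show that this distance equals $\kappa_3^2/2+\kappa_4^2/6$ up to an explicit remainder, whose dependence on the influences is optimal. The underlying variables need only bounded fourth moments and polynomially decaying characteristic functions, and neither assumption can be removed. Quadratic forms, non-identically distributed sums and functions of sample means are treated as applications.
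\end{abstract}

\section{Introduction}
Let $F$ be a random variable with mean zero and variance one, and let $Z\sim N(0,1)$. If $F$ has an absolutely continuous density $p$, with score function $\rho_F=p'/p$, its Fisher information distance to $Z$ is
$$I(F\|Z)=\E[(\rho_F(F)+F)^2]=\int\frac{(p'(x)+xp(x))^2}{p(x)}\,dx.$$
Otherwise the distance is infinite. It controls the relative entropy, the total variation distance and the uniform distance between densities. We are interested in statistics $F=F(X_1,\dots,X_n)$ of independent random variables. The closest earlier results are the following.

\noindent$\bullet$ For normalized i.i.d.\ sums, the rate $O(1/n)$ was obtained in \cite{ABBN,JB} under a Poincar\'e inequality. Bobkov, Chistyakov and G\"otze \cite{BCG} proved an asymptotic expansion, whose first term requires four moments.

\noindent$\bullet$ On a Wiener chaos, Nourdin and Nualart \cite{NN} proved $I(F\|Z)\le C(\E F^4-3)$ under a negative moment condition. Herry, Malicet and Poly \cite{HMP} removed this condition when $\E F^4-3$ is small. In \cite{HMP2} they proved smooth convergence of densities for quadratic forms in i.i.d.\ smooth functionals of a Gaussian field. Edgeworth expansions in total variation on Wiener chaoses are given in \cite{MPS,Man}.

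\noindent$\bullet$ For general statistics, Dung \cite[Theorem 3.1]{Dung} bounded $I(F\|Z)$ by means of a random variable $\Theta_F$, which is built from the derivatives of $F$ and from Stein-type kernels. For a quadratic form of variance one whose matrix $\mathsf A$ has zero diagonal, his Theorem 4.1 reads
\begin{equation}\label{dung}
I(F\|Z)\le C\,\Tr(\mathsf A^4)\,\|\Theta_F^{-1}\|_8^3 .
\end{equation}
Here the $X_k$ must have differentiable densities on intervals, and $X_k,\tau_k(X_k),\tau_k'(X_k)$ must have bounded eighth moments, where $\tau_k$ is the Stein kernel of $X_k$. The last factor in (\ref{dung}) is controlled in \cite{Dung} when the $\tau_k$ are bounded from below and further conditions hold.

In this paper we remove that factor, weaken the assumptions, and replace the upper bound by an asymptotic formula valid in every degree. Let $F$ be a multilinear homogeneous polynomial of degree $d$. Write $\kappa_3=\E F^3$ and $\kappa_4=\E F^4-3$, and let $\Lambda$ be the sum of the squared influences. Suppose that the $X_k$ have bounded fourth moments and that their characteristic functions decay polynomially. They need not have densities. Theorem \ref{main} states that, as soon as $|\kappa_4|+\Lambda$ is below a constant,
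$$I(F\|Z)=\frac{\kappa_3^2}{2}+\frac{\kappa_4^2}{6}+O\Big(|\kappa_3|^3+|\kappa_4|^{5/2}+\frac{\Lambda}{\log(1/\Lambda)}\Big).$$
Thus de Jong's fourth moment theorem \cite{dJ,DP} holds for homogeneous sums in Fisher information, with its exact rate. For arbitrary statistics, Theorem \ref{general} gives a bound that involves only fourth-order quantities. There, a condition on the characteristic function of $F$ takes the place of the negative moments.

\noindent{\bf About our approach.} We do not represent the score function. We remove an event of small probability and prove, on its complement, an Edgeworth expansion against smooth test functions of polynomial growth. Decay of the characteristic function turns this into pointwise estimates for $p,p',p''$. As in \cite{BCG}, we treat the bulk and the tails separately. In the tails we use Glaeser's inequality \cite{Gl}. It bounds $p'^2/p$ by a quantity that is linear in $p$, so no lower bound on $p$ is needed there. A self-normalized moment inequality lets us work with exactly four moments.

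Section \ref{s2} contains notations and two lemmas. The general bounds are proved in Section \ref{s3} and applied in Section \ref{s4}. Section \ref{s5} discusses optimality.

\section{Notations and Hoeffding decompositions}\label{s2}
Constants $C,c>0$, and those implied by $O(\cdot)$, depend only on the fixed parameters of the statement at hand, never on $n$.

\noindent$\bullet$ $X=(X_1,\dots,X_n)$ has independent coordinates, $X'$ is an independent copy, and $\E'$ is the expectation over $X'$. For $G=G(X)$ and $J\subseteq[n]$, we obtain $G^J$ by replacing $X_k$ with $X_k'$ for $k\in J$. We put $G^k=G^{\{k\}}$ and
$$D_kG=G^k-G,\qquad LG=\sum_k\E'[D_kG],\qquad \Gamma(G,K)=\frac12\sum_k\E'[D_kG\,D_kK].$$

\noindent$\bullet$ $G=\sum_SG_S$ is the Hoeffding decomposition, and $G_j=\sum_{|S|=j}G_S$ is the projection of order $j$. We say that $G$ has order at most $D$ if $G_j=0$ for $j>D$. Recall that $LG_j=-jG_j$ and $\E\Gamma(G,K)=-\E[G\,LK]$.

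\noindent$\bullet$ Hypercontractivity \cite[Chapters 9 and 10]{OD} refers to two facts. If each $X_k$ takes two values, with probabilities bounded below, then $\|G\|_q\le C\|G\|_2$ for $G$ of bounded order and each $q<\infty$. If the $X_k$ are standardized with bounded fourth moments, then $\|G\|_4\le C\|G\|_2$ for multilinear polynomials $G$ of bounded degree.

\noindent$\bullet$ $\phi$ is the standard normal density and $H_j$ are the monic Hermite polynomials. For $h$ of class $C^N$ we put $\|h\|_{N,w}=\max_{|\alpha|\le N}\sup_x|\partial^\alpha h(x)|(1+|x|)^{-w}$.

Fix $d\ge1$ and $F\in L^4$, and let $\vec F=(F_1,\dots,F_d)$. With sums over sets $S$ such that $1\le|S|\le d$, define
$$\xi_S=\sum_{J\subseteq S}(-1)^{|J|}F_S^J,\qquad R=\sum_S\E'[\xi_S^2],\qquad \lambda=\sum_k\E\Big(\sum_{S\ni k}F_S^2\Big)^2 .$$
Then $R$ has order at most $d$, and $\E R\le2^d\Var F$. We use the convention $0/0=0$.

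\begin{lem}\label{self}
$(i)$ For $w\ge2$ and $G\in L^2$ of order at most $D$,
$$\E\big[G^2(|\vec F|^2/R)^{w/2}\big]\le C_{d,D,w}\,\E G^2.$$
$(ii)$ $\Var R+\sum_k\E|D_k\vec F|^4\le C_d\lambda$.
\end{lem}
\begin{proof}
Take independent uniform signs $\varepsilon_k$, and exchange $X_k$ with $X_k'$ when $\varepsilon_k=-1$. This preserves the law of $(X,X')$ and multiplies $\xi_S$ by $\prod_{k\in S}\varepsilon_k$. It turns $G$ into a polynomial of degree at most $D$ in $\varepsilon$.

$(i)$ Put $\sigma^2=\sum_S\xi_S^2$ and $\vec\xi=(\sum_{|S|=i}\xi_S)_{i\le d}$. Since $\vec F=\E'\vec\xi$, the Cauchy--Schwarz inequality gives $|\vec F|^2\le R\,\E'|\vec\xi/\sigma|^2$. By Jensen's inequality, the left side in $(i)$ is at most $\E[G^2|\vec\xi/\sigma|^w]$. The exchanges fix $\sigma$, and $\E_\varepsilon|\vec\xi/\sigma|^2\le1$. Hence Cauchy--Schwarz and hypercontractivity in $\varepsilon$ give $\E_\varepsilon[G^2|\vec\xi/\sigma|^w]\le C\E_\varepsilon G^2$, which proves $(i)$.

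$(ii)$ Put $\sigma_k^2=\sum_{S\ni k}\xi_S^2$. We have $-\E'D_kF_i=\E'\sum_{S\ni k,|S|=i}\xi_S$, so hypercontractivity in $\varepsilon$ gives $\E|D_k\vec F|^4\le C\E\sigma_k^4$. The variable $R-\E'\sigma_k^2$ does not depend on $X_k$, so the Efron--Stein inequality gives $\Var R\le\sum_k\E\sigma_k^4$. Finally, $\sigma_k^2$ is at most $4^d$ times the average of $\sum_{S\ni k}F_S^2$ over the exchanges, and Jensen's inequality yields $\sum_k\E\sigma_k^4\le16^d\lambda$.
\end{proof}

Let $\vec Z$ have independent coordinates $Z_i\sim N(0,s_i^2)$, where $s_i\le1$ and $i\le d$. Put
$$\A=\sum_{i=1}^di\,(s_i^2\partial_{ii}-x_i\partial_i),\qquad H_\alpha(x)=\E(x+\sqrt{-1}\,\vec Z)^\alpha.$$

\begin{lem}\label{res}
Let $0\le j<r\le N-2$ be integers and $\|u\|_{N,w}<\infty$. There is a function $g$ with $\|g\|_{N,w+r}\le C\|u\|_{N,w}$ and
$$(\A+j)g=u-\sum_{|\alpha|<r}\frac{\E\partial^\alpha u(\vec Z)}{\alpha!}H_\alpha .$$
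For $|\alpha|\le N$ we have $\E\partial^\alpha g(\vec Z)=e_\alpha\E\partial^\alpha u(\vec Z)$, where $e_\alpha\in[-1,1]$ does not depend on $u$. If $u$ depends only on $x_d$, so does $g$.
\end{lem}
\begin{proof}
Call the right side $v$. The semigroup generated by $\A$ is $P_tv(x)=\E v\big((e^{-it}x_i+\sqrt{1-e^{-2it}}Z_i)_{i\le d}\big)$, and $\partial^\alpha P_tv=e^{-t\sum i\alpha_i}P_t\partial^\alpha v$. So the derivatives of $P_tv$ of orders $r,\dots,N$ are at most $Ce^{-rt}(1+|x|)^w\|u\|_{N,w}$. The derivatives of lower order have mean zero under the law of $\vec Z$. Integrating $r$ times, we get $\|P_tv\|_{N,w+r}\le Ce^{-rt}\|u\|_{N,w}$. The function $g=-\int_0^\infty e^{jt}P_tv\,dt$ has all the stated properties, with $e_\alpha=(j-\sum i\alpha_i)^{-1}\ind_{\{|\alpha|\ge r\}}$.
\end{proof}

\section{General Fisher information bounds}\label{s3}
Throughout this section, $\E F=0$ and $\E F^2=1$.

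\begin{defn}
Let $A\ge1$ and $0<\eta<1$. We call $F$ $(A,\eta)$-regular if $|\E e^{itF}|\le(Am/t^2)^m$ for all $t\ne0$, where $m=\lceil8\log(1/\eta)\rceil$.
\end{defn}

\subsection{Bounds using localized Edgeworth expansions}
\begin{thm}\label{transfer}
Fix $N\ge1$ and $A\ge1$, and put $w=N+6$. Let $F$ be $(A,\eta)$-regular, and let $Q=\sum_{j=1}^Nc_jH_j$ satisfy $|Q|_*:=\max|c_j|\le\eta^{1/7}$. Suppose that a random variable $\chi\in[0,1]$ satisfies
\begin{align}
\E[(1-\chi)(1+F^4)]&\le A\eta,\label{E1}\\
\big|\E[\chi h(F)]-\E[h(Z)(1+Q(Z))]\big|&\le A\eta\|h\|_{N,w}\quad\text{for all }h.\label{E2}
\end{align}
If $\eta\le\eta_0(N,A)$, then
$$\Big|I(F\|Z)-\sum_{j=1}^Nj\,j!\,c_j^2\Big|\le C\Big(|Q|_*^3+\frac{\eta}{\log(1/\eta)}\Big).$$
\end{thm}
\begin{proof}
Put $\ell=\log(1/\eta)$, $m=\lceil8\ell\rceil$, $M=\sqrt{eAm}$ and $q=(1+Q)\phi$. Note that $M$ is of order $\sqrt\ell$.

\noindent{\it Step 1: pointwise estimates.} The characteristic function $\varphi$ of $F$ satisfies $|\varphi(t)|\le\eta^8(M/|t|)^{2m}$. So $F$ has a $C^2$ density $p$, and we put $u=p-q$. By (\ref{E1}) and (\ref{E2}), $\E F^4\le C$. The Landau--Kolmogorov inequality on half-lines then gives $|\varphi^{(j)}(t)|\le C\eta^4(M/|t|)^m$ for $j\le2$ and $|t|\ge M$. The Fourier transform of $q$ and its first two derivatives are $O(e^{-t^2/4})$, and $M^2\ge8e\ell$. Therefore
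$$\int_{|t|\ge M}t^2\big(|\hat u|+|\hat u'|+|\hat u''|\big)dt\le C\eta^2.$$
Fix a real Schwartz function $\psi$ with $\hat\psi=1$ on $[-1,1]$, and put $\psi_M(x)=M\psi(Mx)$. Fourier inversion gives $|(u-u*\psi_M)^{(i)}(x)|\le C\eta^2/(1+x^2)$ for $i\le2$. The function $h=\psi_M^{(i)}(x-\cdot)$ satisfies $\|h\|_{N,w}\le CM^{i+N+1}(1+|x|)^{-w}$. Applying (\ref{E2}) to it, we obtain
\begin{equation}\label{env}
|u^{(i)}|\le CM^ib\qquad(i=0,1,2),
\end{equation}
where
$$b(x)=\E\frac{(1-\chi)M}{(1+M|x-F|)^{w}}+\frac{\eta M^{N+1}}{(1+|x|)^{w}}+\frac{\eta^2}{1+x^2}.$$
Clearly $b\le C\eta M^{N+1}$, and $b(y)\le Cb(x)$ when $|x-y|\le1/M$. By (\ref{E1}), $\E[(1-\chi)\ind_{\{|F|\ge\sqrt\ell/2\}}]\le C\eta\ell^{-2}$. On the complementary event, $|x-F|\ge|x|/2$ whenever $|x|\ge\sqrt\ell$. It follows that
\begin{equation}\label{btail}
\sup_{|x|\ge\sqrt\ell}b(x)\le C\eta\ell^{-3/2},\qquad\int_{|x|\ge\sqrt\ell}b\le C\eta\ell^{-2}.
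\end{equation}

\noindent{\it Step 2: the bulk.} Define $T>0$ by $\phi(T)=B\eta\ell^{-3/2}$, where $B$ is a large constant. For small $\eta$ we have $\sqrt\ell\le T\le2\sqrt\ell$. Use $\phi\ge c\sqrt\eta$ for $|x|\le\sqrt\ell$, and (\ref{btail}) beyond that range. This shows that on $[-T,T]$ we have $b\le C\phi$, $|u|\le\phi/4$ and $|Q|\le1/4$, and hence $p\ge\phi/2$. On this interval $p'+xp=Q'\phi+v$, where $v=u'+xu=O(\sqrt\ell\,b)$. Thus
$$\int_{-T}^T\frac{v^2}p\le C\ell\Big(\eta^{3/2}\ell^{N+2}+\int_{|x|\ge\sqrt\ell}b\Big)\le\frac{C\eta}\ell .$$
Each of $\int_{-T}^T|Q'v|$, $\int_{-T}^TQ'^2|u|$ and $\int_{|x|>T}Q'^2\phi$ is $O(\eta^{8/7}\ell^C)$. Also $|\phi^2/p-\phi|\le2(|Q|\phi+|u|)$ on $[-T,T]$. We deduce
$$\int_{-T}^T\frac{(p'+xp)^2}p=\int Q'^2\phi+O(|Q|_*^3+\eta/\ell),$$
and $\int Q'^2\phi=\sum j\,j!\,c_j^2$.

\noindent{\it Step 3: the tails.} Choose a smooth $h$ with $x^2\ind_{\{|x|\ge T\}}\le h\le x^2\ind_{\{|x|\ge T-1/M\}}$ and $\|h\|_{N,w}\le CM^NT^{2-w}\le C\ell^{-2}$. Then (\ref{E1}) and (\ref{E2}) give
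$$\int_{|x|>T}x^2p\le C\big(\eta T^{-2}+\eta\ell^{-2}+T\phi(T)\big)\le C\eta/\ell.$$
Next let $s(x)=\sup_{|y-x|\le1/M}(|p''(y)|+M^2p(y))$. Since $p\ge0$, Taylor's formula gives $0\le p(x)-t|p'(x)|+t^2s(x)/2$ for $0\le t\le1/M$. The choice $t=\sqrt{p(x)/s(x)}$ yields $p'^2/p\le9s/4$. By (\ref{env}) and (\ref{btail}),
$$\int_{|x|>T}\frac{p'^2}p\le CT\phi(T)+CM^2\int_{|x|>T}b\le C\eta/\ell.$$
So the tails contribute $O(\eta/\ell)$, and the theorem follows.
\end{proof}

\subsection{Bounds using the Hoeffding decomposition}
For $F\in L^4$ and $d\ge1$, put $\bar F=F_1+\dots+F_d$, $F^*=F-\bar F$ and
$$\delta_d(F)=\sum_{i,l\le d}\Var\,\Gamma(F_i,F_l)+\lambda+\|F^*\|_2+\|F^*\|_4^4 .$$

\begin{thm}\label{general}
For all $d$ and $A$ there are $C,\delta_0>0$ with the following property. If $\delta_d(F)\le\delta\le\delta_0$ and $F$ is $(A,\delta)$-regular, then $I(F\|Z)\le C\delta$.
\end{thm}

The first term of $\delta_d(F)$ corresponds to $\|1-\Theta_F\|_{2r}^2$ in \cite[Theorem 3.1]{Dung}. The hypotheses of the two theorems are not comparable in general. Regularity, however, depends only on the law of $F$, and it holds automatically for the statistics of Section \ref{hom}. The proof uses Ornstein--Uhlenbeck resolvents, in the spirit of \cite{MPS,Man}. It also uses the known cancellation of third-order terms for exchangeable pairs, see \cite{FK}.

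\begin{proof}
{\it Step 1: the cutoff.} The variables $R$ and $\Gamma(F_i,F_l)$ have order at most $2d-1$. Let the vector $V$ list their projections of orders $1,\dots,2d-1$. Put
$$\chi=(1-|V|^2)_+,\qquad\langle G\rangle=\E[\chi G],\qquad W=|V|^2+\sum_k\E'\big[|D_kV|^2+|D_k\vec F|^4\big].$$
Lemma \ref{self}$(ii)$ gives $\E W\le C\delta$. On $\{\chi>0\}$, both $R$ and $\sum_k\E'|D_k\vec F|^2$ are at most $C$. For fixed $X'$, the terms in $W$ are sums of squares of functions of order at most $2d$. So Lemma \ref{self}$(i)$ gives, for every $w$,
\begin{equation}\label{weights}
\langle(1+|\vec F|)^w\rangle\le C,\qquad\langle W(1+|\vec F|)^w\rangle\le C\delta.
\end{equation}
Since $R\le C(1+|V|)$, we have $(1-\chi)R^2\le C|V|^2$. The same lemma therefore gives
\begin{equation}\label{bad}
\E[(1-\chi)(1+\bar F^4)]\le C\E\big[|V|^2(1+|\vec F|^4/R^2)\big]\le C\delta.
\end{equation}

\noindent{\it Step 2: a chain rule.} Define $\tilde LG=\sum_k\E'[\chi^kD_kG]$. By exchangeability, $\langle K\tilde LG\rangle=\langle G\tilde LK\rangle$. In this step we work on $\{\chi>0\}$. We have
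$$|D_k\chi|\le\min\{1,\ 2|D_kV|,\ 2|V||D_kV|+|D_kV|^2\}.$$
Distinguishing the cases $|D_k\vec F|\le1$ and $|D_k\vec F|>1$, we get
$$|D_k\chi||D_k\vec F|\le2|V||D_kV||D_k\vec F|+|D_kV|^2+|D_k\vec F|^4.$$
By Cauchy--Schwarz it follows that
$$\sum_k\E'\big[|D_k\chi|\,(|D_kV|+|D_k\vec F|+|D_k\vec F|^2)\big]\le CW.$$
Write $\chi^k=1-|V|^2+D_k\chi$. For a coordinate $v$ of $V$ of order $j$, we obtain
\begin{equation}\label{eig}
\tilde Lv=-jv+O(W).
\end{equation}
In the same way, $\tilde LF_i=-iF_i+O((1+|\vec F|)W)$ and $\frac12\sum_k\E'[\chi^kD_kF_iD_kF_l]=\Gamma(F_i,F_l)+O(W)$.

When $\chi\chi^k>0$ we have $|D_k\vec F|\le C$. Indeed, at both points $\vec F$ is within $C$ of its average over the $k$th coordinate. Define $\A$ with $s_i^2=\E F_i^2$, and put $U_{il}=\Gamma(F_i,F_l)-\E\Gamma(F_i,F_l)$, which is a sum of coordinates of $V$. For $\|g\|_{4,w}\le1$, Taylor's formula gives
\begin{equation}\label{chain}
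\tilde L[g(\vec F)]=\A g(\vec F)+\sum_{i,l}U_{il}\,\partial_{il}g(\vec F)+Y_g+O\big(W(1+|\vec F|)^{w+1}\big),
\end{equation}
where $Y_g=\frac16\sum_k\E'\big[\chi^k\nabla^3g(\vec F)\cdot(D_k\vec F)^{\otimes3}\big]$. Cauchy--Schwarz gives $|Y_g|\le CW^{1/2}(1+|\vec F|)^w$. By exchangeability and (\ref{weights}),
\begin{equation}\label{cancel}
\langle Y_g\rangle=-\frac1{12}\sum_k\E\big[\chi\chi^kD_k(\nabla^3g(\vec F))\cdot(D_k\vec F)^{\otimes3}\big]=O(\delta).
\end{equation}

\noindent{\it Step 3: the expansion.} Let $v$ be a coordinate of $V$ of order $j$. Multiply (\ref{chain}) by $v$, and use the symmetry of $\tilde L$ together with (\ref{eig}) and (\ref{weights}). This gives $\langle v\,(\A g+jg)(\vec F)\rangle=O(\delta)$. Hence Lemma \ref{res} with $r=2d$ shows that, for $\|u\|_{2d+2,w}\le1$ and any fixed $w$,
\begin{equation}\label{second}
\langle v\,u(\vec F)\rangle=\sum_{|\alpha|<2d}\frac{\langle vH_\alpha(\vec F)\rangle}{\alpha!}\,\E\partial^\alpha u(\vec Z)+O(\delta).
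\end{equation}
Here $\langle vH_\alpha(\vec F)\rangle=O(\sqrt\delta)$ by (\ref{weights}).

Now let $N=2d+4$, $w=N+6$, $\|h\|_{N,w}\le1$ and $s^2=\E\bar F^2$. Use Lemma \ref{res} with $j=0$ and $r=1$ to solve $\A g=h(x_1+\dots+x_d)-\E h(sZ)$. Since $\langle\tilde L[g(\vec F)]\rangle=0$, the relations (\ref{chain}), (\ref{cancel}) and (\ref{second}) give
\begin{align*}
\langle h(\bar F)\rangle-\langle1\rangle\E h(sZ)&=-\sum_{i,l}\langle U_{il}\partial_{il}g(\vec F)\rangle+O(\delta)\\
&=\sum_{j=2}^{2d+1}c_j\E h^{(j)}(sZ)+O(\delta),
\end{align*}
with coefficients $c_j=O(\sqrt\delta)$ that do not depend on $h$. Both $\langle1\rangle$ and $s$ equal $1+O(\delta)$, and $\E h^{(j)}(Z)=\E[h(Z)H_j(Z)]$. So $\langle h(\bar F)\rangle=\E[h(Z)(1+Q(Z))]+O(\delta)$ with $Q=\sum c_jH_j$.

Finally put $\chi_*=\chi\ind_{\{|F^*|\le1\}}$. Then
\begin{align*}
|\chi_*h(F)-\chi h(\bar F)|&\le C\chi|F^*|(1+|\bar F|)^w,\\
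(1-\chi_*)(1+F^4)&\le C(1-\chi+\chi|F^*|)(1+\bar F^4)+C|F^*|^4.
\end{align*}
By Cauchy--Schwarz, (\ref{weights}) and (\ref{bad}), both right sides have expectation $O(\delta)$. Theorem \ref{transfer} applies with $\chi_*$ and $\eta=\delta$, after enlarging $A$. It gives $I(F\|Z)\le C\delta$.
\end{proof}

\section{Applications}\label{s4}
From now on the $X_k$ are real-valued and, for some $\beta,\gamma>0$ and all $k$ and $t\neq0$,
\begin{equation}\label{H}
\E X_k=0,\qquad\E X_k^2=1,\qquad\E X_k^4\le\beta,\qquad|\E e^{itX_k}|\le\beta|t|^{-\gamma}.
\end{equation}

\begin{rem}
The last condition holds with $\gamma=1$ if the densities have uniformly bounded variation, and in particular if the $X_k$ have bounded Fisher information. This covers Corollaries 4.2 and 4.3 of \cite{Dung}. There the score of $X_k$ is $-(x+\tau_k')/\tau_k$, and $\tau_k$ is bounded from below. Condition (\ref{H}) also allows disconnected supports, unbounded densities and some singular laws.
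\end{rem}

\subsection{Homogeneous sums}\label{hom}
Consider
$$F=\sum_{|S|=d}a_S\prod_{k\in S}X_k,\qquad\sum_Sa_S^2=1,$$
and put
$$\Inf_k=\sum_{S\ni k}a_S^2,\qquad\Lambda=\sum_k\Inf_k^2,\qquad\Delta=|\kappa_4|+\Lambda.$$
In this case $R=\sum_Sa_S^2\prod_{k\in S}(1+X_k^2)\ge1$, $\E R=2^d$ and $\Lambda\le\lambda\le\beta^d\Lambda$. Since $\sum_k\Inf_k=d$, we also have $\sum_k\Inf_k^{3/2}\le\sqrt{d\Lambda}$.

\begin{thm}\label{main}
Assume (\ref{H}). There are $C,\Delta_0>0$, depending only on $d,\beta,\gamma$, such that $\Delta\le\Delta_0$ implies
\begin{equation}\label{formula}
\Big|I(F\|Z)-\frac{\kappa_3^2}2-\frac{\kappa_4^2}6\Big|\le C\Big(|\kappa_3|^3+|\kappa_4|^{5/2}+\frac\Lambda{\log(1/\Lambda)}\Big).
\end{equation}
In particular, $I(F\|Z)\le C(|\kappa_4|+\Lambda)$.
\end{thm}

Arbitrary terms of lower order can be added, at the price of a less precise conclusion.

\begin{cor}\label{mixed}
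Assume (\ref{H}). Let $G\in L^4$ have mean zero, variance one and order at most $d$. Suppose that $G_d=sF$, where $F$ is as above and $s\ge s_0>0$. Then $I(G\|Z)\le C\delta_d(G)$ whenever $\delta_d(G)\le c$, where $C,c$ depend only on $d,\beta,\gamma,s_0$.
\end{cor}

Both results are proved at the end of this subsection, after five lemmas in which we may assume that $\Delta$ is small.

Let $T$ be a real tensor indexed by $[n]^d$, viewed also as a $d$-linear form, and let $\|T\|$ be its Euclidean norm. For $J\subset[d]$, let $T_J$ be the matrix whose rows are indexed by the slots in $J$ and whose columns are indexed by the other slots. Let $T_{i,k}$ be the slice with index $k$ in slot $i$. Define a norm $\nu$ by
$$\nu(T)^4=\sum_{\emptyset\ne J\subsetneq[d]}\Tr\big((T_JT_J^\top)^2\big)+\sum_{i,k}\|T_{i,k}\|^4.$$
Setting to zero the entries of $T$ outside a product set does not increase $\nu$. Let $f$ be the symmetric tensor with $f(i_1,\dots,i_d)=a_{\{i_1,\dots,i_d\}}/\sqrt{d!}$ for distinct indices, and $f=0$ otherwise. Then $\|f\|=1$ and $\|f_{i,k}\|^2=\Inf_k/d$.

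The first lemma uses only the moment conditions in (\ref{H}). Its argument is standard, see \cite{Led,DP,NPR}.

\begin{lem}\label{four}
We have $\kappa_3^2+\Var\,\Gamma(F,F)+\nu(f)^4\le C\Delta$ and $\Delta\le C(\Var\,\Gamma(F,F)+\Lambda)$.
\end{lem}
\begin{proof}
Let $K=F^2$. Then $\Gamma(F,F)=\frac12LK+dK=d+\sum_{j=1}^{2d-1}(d-j/2)K_j$. Use $d\,\E F^4=\E\Gamma(F,F^3)$ and $x^2+xy+y^2=\frac32(x^2+y^2)-\frac12(x-y)^2$ to get
$$d\kappa_4=3\sum_{j=1}^{2d-1}(d-j/2)\E K_j^2-\frac14\sum_k\E(D_kF)^4.$$
The last sum is $O(\Lambda)$, and $\kappa_3^2=(\E FK_d)^2\le\E K_d^2$. This proves everything except the bound on $\nu(f)$.

Let $g=f\otimes f$, and let $g^\circ$ be its restriction to tuples with distinct entries. Then $\|g-g^\circ\|^2\le\Lambda$. Summing over the permutations $\pi$ of $[2d]$, we have
$$\E K_{2d}^2=\frac1{d!^2}\sum_\pi\langle g^\circ,g^\circ\circ\pi\rangle=\frac1{d!^2}\sum_\pi\langle g,g\circ\pi\rangle+O(\Lambda).$$
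Grouping the permutations according to $r=|\pi([d])\cap[d]|$ gives
$$\E K_{2d}^2=2+\sum_{r=1}^{d-1}\binom dr^2\Tr\big((f_{[r]}f_{[r]}^\top)^2\big)+O(\Lambda).$$
Since $\E K_{2d}^2\le\Var K=2+\kappa_4$, we conclude that $\nu(f)^4\le C\Delta$.
\end{proof}

The next proof combines the Weyl--G\"otze symmetrization \cite{Go} with an induction on the degree. The idea of contracting with a few independent Gaussian vectors is taken from \cite{HMP}.

\begin{lem}\label{fourier}
For every statistic $G$ of order less than $d$ and every integer $1\le m\le c\Delta^{-c}$, we have $|\E e^{it(F+G)}|\le(Cm/t^2)^m$ for all $t\ne0$.
\end{lem}
\begin{proof}
{\it Step 1: decoupling.} Let $\varphi_k$ be the characteristic function of $X_k$. By (\ref{H}), there is $t_0$ such that $|\varphi_k(t)|^2\le\min\{1/2,(1+t^2)^{-\gamma/2}\}$ for $|t|\ge t_0$. Iterating the inequality $1-|\varphi_k(2t)|^2\le4(1-|\varphi_k(t)|^2)$ gives $1-|\varphi_k(t)|^2\ge t^2/(8t_0^2)$ for $|t|\le t_0$. Hence, for a constant $a>0$,
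$$|\varphi_k(t)|^2\le(1+at^2)^{-\gamma/2}\qquad(t\in\mathbb R).$$
The right side is the characteristic function of a gamma mixture of centered normal laws. Let $\zeta^1,\dots,\zeta^d$ be independent vectors with i.i.d.\ coordinates having this law, and put $\Phi_T(t)=\E e^{itT(\zeta^1,\dots,\zeta^d)}$.

A random colouring shows that there is a partition $B_1,\dots,B_d$ of $[n]$ for which the restriction $T$ of $\sqrt{d!}f$ to $B_1\times\dots\times B_d$ has $\|T\|^2\ge d^{-d}$. Moreover, $\nu(T)\le C\Delta^{1/4}$ by Lemma \ref{four}. For each block in turn, apply the inequality $|\E e^{i\Psi}|^2\le\E e^{i(\Psi-\Psi^{B_j})}$. It follows from Jensen's inequality, conditionally on the variables outside $B_j$. These differences remove every term that misses a block, and in particular they remove $G$. Therefore
$$|\E e^{it(F+G)}|^{2^d}\le\E e^{itT(Y^1,\dots,Y^d)},\qquad Y^j=(X_k-X_k')_{k\in B_j}.$$
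Given the other arguments, the expectation over $Y^j$ has the form $\prod_k|\varphi_k(ty_k)|^2$. It can only increase when $Y^j$ is replaced with $\zeta^j$. Thus $|\E e^{it(F+G)}|^{2^d}\le\Phi_T(t)$.

It now suffices to prove the following claim and apply it to $T/\|T\|$, with $2^dm$ in place of $m$. There is a constant $K_d$ such that, for every $d$-linear form $T$ and integer $m\ge1$,
\begin{equation}\label{claim}
\|T\|=1,\quad\nu(T)\le(2m)^{-K_d}\quad\Longrightarrow\quad\Phi_T(t)\le(K_dm/t^2)^m.
\end{equation}

\noindent{\it Step 2: reduction to negative moments.} Put $q=\lceil2m/\gamma\rceil$. For large $K_d$, every slice has squared norm at most $1/(2q)$. So we can split the indices of the first slot into $q$ groups such that the restrictions $T^1,\dots,T^q$ satisfy $\|T^l\|^2\ge1/(2q)$. Let $y^l$ be the vector $T^l(\cdot,\zeta^2,\dots,\zeta^d)/\|T^l\|$. Integrate out $\zeta^1$, and use $\prod(1+x_k)\ge1+\sum x_k$ and the arithmetic--geometric mean inequality. We get
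$$\Phi_T(t)\le\E\prod_{l=1}^q\Big(1+\frac{at^2|y^l|^2}{2q}\Big)^{-\gamma/2}\le\Big(\frac{2q}{at^2}\Big)^m\max_l\E|y^l|^{-2m}.$$
It remains to show that $\E|y^l|^{-2m}\le C^m$. For $d=1$ this is clear, since $|y^l|=1$.

\noindent{\it Step 3: induction.} Let $d\ge2$. Write $y=y^l$ and $U=T^l/\|T^l\|$, so that $\nu(U)\le\sqrt{2q}\,\nu(T)$. For a standard Gaussian vector $h$ in $\mathbb R^n$ we have
\begin{equation}\label{contract}
\E\,\nu(U(h,\cdot))^4\le C\nu(U)^4.
\end{equation}
For the slices, this is the inequality $\E|Mh|^4\le3\|M\|^4$ for a matrix $M$. For the other terms, write $U(h,\cdot)_J=\sum_kh_kM_k$ with $J\subsetneq\{2,\dots,d\}$. Wick's formula and Cauchy--Schwarz bound the expected trace by
$$\Big\|\sum_kM_kM_k^\top\Big\|^2+2\Big\|\sum_kM_k^\top M_k\Big\|^2.$$
These two squared norms are the terms of $\nu(U)^4$ indexed by $J$ and $J\cup\{1\}$, and (\ref{contract}) follows.

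Take independent copies $h^1,\dots,h^{8m}$ of $h$. The inner products $\langle U(h^i,\cdot),U(h^j,\cdot)\rangle$ have mean $\ind_{\{i=j\}}$ and variance at most $2\nu(U)^4$. For $z\in\mathbb R^{8m}$ put $U_z=U(\sum_jz_jh^j,\cdot)$. By Markov's inequality and (\ref{contract}), for large $K_d$ there is an event $\mathcal E$ of probability at least $3/4$ on which
$$\|U_z\|^2\ge|z|^2/2,\qquad\nu(U_z)\le Cm\,\nu(U)|z|\qquad\text{for all }z.$$
If $K_d$ is large enough, then on $\mathcal E$ the claim (\ref{claim}) in degree $d-1$ applies to $U_z/\|U_z\|$, with $2m$ in place of $m$. Let $z$ be standard Gaussian, so that $\E|z|^{-4m}\le(4m)^{-2m}$. On $\mathcal E$ we obtain
$$\E_\zeta\exp\Big(-\frac{t^2}2\sum_j(y\cdot h^j)^2\Big)=\E_z\Phi_{U_z}(t)\le(K_{d-1}/t^2)^{2m}.$$
For fixed $y$, the event $\sum_j(y\cdot h^j)^2\le32m|y|^2$ has probability at least $3/4$. Its intersection with $\mathcal E$ has probability at least $1/2$. By Fubini's theorem,
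$$\E e^{-16mt^2|y|^2}\le2(K_{d-1}/t^2)^{2m}.$$
Taking $t^2=1/x$ gives $\P(|y|^2\le x)\le(Cx)^{2m}$ for all $x>0$. Hence $\E|y|^{-2m}\le C^m$, as required.
\end{proof}

Let $\tilde X_k$ be independent two-valued variables with the same first three moments as $X_k$. Their values are the roots of $x^2=(\E X_k^3)x+1$. So they are uniformly bounded, their probabilities are bounded below, and $\E\tilde X_k^4\le\beta$. Let $\tilde F$ be the corresponding homogeneous sum, and let $\tilde\kappa_j$ be its cumulants. Replacing the variables one at a time shows that $\tilde\kappa_3=\kappa_3$ and $\tilde\kappa_4=\kappa_4+O(\Lambda)$. In particular, the first bound of Lemma \ref{four} holds for $\tilde F$ with the same $\Delta$.

The next lemma is a localized form of the invariance principle \cite{MOO}. Fix a smooth function $\theta$ with values in $[0,1]$, equal to $1$ on $[0,2^d+1]$ and to $0$ on $[2^d+2,\infty)$.

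\begin{lem}\label{lind}
For every $w\ge2$,
$$\E[(1-\theta(R))(1+F^4)]\le C\Lambda,\qquad|\E[\theta(R)h(F)]-\E h(\tilde F)|\le C\Lambda\|h\|_{4,w}.$$
\end{lem}
\begin{proof}
We have $(1-\theta(R))(1+F^4)\le C(R-2^d)^2(1+F^4/R^2)$. So the first bound follows from Lemma \ref{self}.

For the second, let $\|h\|_{4,w}\le1$, and replace $X_k$ by $\tilde X_k$ one index at a time. As functions of the $k$th variable $x$,
$$F=U+xB,\qquad R=R_U+(1+x^2)R_B.$$
Here $U$ and $B$ are homogeneous sums of degrees $d$ and $d-1$ in the other variables, and $R_U,R_B$ are given by the same formula as $R$. For $d=1$, $R_B=B^2$ is constant. On the support of $x\mapsto\theta(R)$, the quantities $R_U$, $R_B$ and $x^2R_B$ are bounded, and the $i$th derivative of this function is $O(R_B^{i/2})$. Hence
$$\sup_x\Big|\frac{d^4}{dx^4}\big(\theta(R)h(F)\big)\Big|\le C(R_B^2+B^4)\Big(1+\frac{|U|}{\sqrt{R_U}}+\frac{|B|}{\sqrt{R_B}}\Big)^w.$$
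Apply Lemma \ref{self}$(i)$ to $U$ and to $B$, with $G=R_B$ and $G=B^2$. The expectation of the right side is then at most $C\E[R_B^2+B^4]\le C\Inf_k^2$. Since three moments match, Taylor's formula shows that all the replacements together cost $O(\Lambda)$.

Finally, let $\tilde R$ be the value of $R$ at $\tilde X$. By hypercontractivity, removing the factor $\theta(\tilde R)$ costs at most $\E[(\tilde R-2^d)^2(1+|\tilde F|)^w]\le C\Var\tilde R\le C\Lambda$.
\end{proof}

For Gaussian variables, expansions of the following kind are due to \cite{MPS}.

\begin{lem}\label{edge}
There is $N\ge4$, depending only on $d$, such that $Q=\sum_{j=3}^N\frac{\E H_j(\tilde F)}{j!}H_j$ satisfies, for every $w$,
$$|\E h(\tilde F)-\E[h(Z)(1+Q(Z))]|\le C\Delta^3\|h\|_{N,w}.$$
\end{lem}
\begin{proof}
All operators here refer to $\tilde X$. We prove the following statement by induction on $K$. For each $D$ there is $N$ such that every $G$ of order at most $D$ admits numbers $c_j=O(\|G\|_2)$ with
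\begin{equation}\label{ind}
\E[Gh(\tilde F)]=\sum_{j=0}^Nc_j\E h^{(j)}(Z)+O\big(\Delta^{K/2}\|G\|_2\|h\|_{N,w}\big)
\end{equation}
for all $w$ and $h$. For $K=0$, take $c_j=0$ and use hypercontractivity.

To pass from $K$ to $K+1$, we may assume that $LG=-jG$ with $j\le D$, and that $\|G\|_2=\|h\|_{N,w}=1$ for a large $N$. Put $\A=d(\partial^2-x\partial)$. Lemma \ref{res} provides $g$ with
$$h=(\A+j)g+\sum_{i\le D}\frac{\E h^{(i)}(Z)}{i!}H_i.$$
The sum contributes terms of the form required in (\ref{ind}). With $M=2K+4$, Taylor's formula gives
$$L[g(\tilde F)]=\A g(\tilde F)+\sum_{i=2}^{M-1}Y_i\,g^{(i)}(\tilde F)+Y_*,$$
where $Y_2=\Gamma(\tilde F,\tilde F)-d$ and $Y_i=\sum_k\E'(D_k\tilde F)^i/i!$ for $i\ge3$. By Lemma \ref{four} and hypercontractivity,
$$\|Y_i\|_4\le C\sqrt\Delta,\qquad\|Y_*\|_2\le C\sum_k\Inf_k^{M/2}\le C\Delta^{M/4}.$$
Since $L$ is symmetric and $LG=-jG$,
$$\E[G\,(\A g+jg)(\tilde F)]=-\sum_{i=2}^{M-1}\E[GY_i\,g^{(i)}(\tilde F)]+O(\Delta^{M/4}).$$
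Each $GY_i$ has order at most $D+Md$ and $L^2$ norm $O(\sqrt\Delta)$. Apply the induction hypothesis to it, and recall from Lemma \ref{res} that $\E g^{(l)}(Z)=e_l\,\E h^{(l)}(Z)$. This gives (\ref{ind}) for $K+1$.

Now take $G=1$ and $K=6$. The choice $h=H_j$ shows that $j!\,c_j=\E H_j(\tilde F)+O(\Delta^3)$, and the lemma follows.
\end{proof}

For Gaussian variables, the exponent $5/4$ below appears in \cite{BBNP}.

\begin{lem}\label{cum}
For each $j\ge5$, $|\tilde\kappa_j|\le C(\Delta^{5/4}+\Lambda^{1/2}\Delta^{1/4})$.
\end{lem}
\begin{proof}
By the Leonov--Shiryaev formula \cite[Chapter 3]{PT}, $d!^{j/2}\tilde\kappa_j$ is a sum of a bounded number of terms
\begin{equation}\label{diagram}
\sum_{(i_e)}\ \prod_e\kappa_{|e|}(\tilde X_{i_e})\prod_{v=1}^jf\big((i_e)_{e\ni v}\big).
\end{equation}
Each term corresponds to a connected hypergraph on $j$ vertices, with multiple edges allowed. Every vertex lies in $d$ edges, every edge has at least two vertices, and each index $i_e$ runs over $[n]$. The cumulant weights are bounded, and they equal $1$ for edges of size two. We use two rules.

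(a) Multiply several tensors and sum over some indices, each of which occurs in at least two of them. By repeated use of Cauchy--Schwarz, the norm of the result is at most the product of their norms.

(b) Suppose that all edges at a vertex $v$ have size two and lead to at least two different tensors. Then the factor $\|f\|=1$ at $v$ in (a) can be replaced by $\nu(f)\le C\Delta^{1/4}$. To see this, keep one neighbour $g_1$ and merge all tensors other than $g_1$ and $v$ into one tensor $g_2$. The sum becomes $\sum_z\langle g_1(\cdot,z),f_Jg_2(\cdot,z)\rangle$ with $\emptyset\ne J\subsetneq[d]$, and the operator norm of $f_J$ is at most $\nu(f)$.

By connectedness, a vertex whose edges all have size two has at least two neighbours. There are three cases.

If some edge has at least four vertices, we fix its index and use (a). This bounds (\ref{diagram}) by $C\sum_k\Inf_k^2=C\Lambda$.

If some edge $e$ has three vertices, we fix $i_e=k$, so that these vertices contribute $\Inf_k^{3/2}$. Take a vertex $v\notin e$. If all its edges have size two, (b) gives a factor $C\Delta^{1/4}$. Otherwise $v$ lies in an edge $e'$ with at least two other vertices. Fix $i_{e'}=l$, bound the slice at $v$ by $\max_l\Inf_l^{1/2}\le\Delta^{1/4}$, and sum over $l$ by Cauchy--Schwarz on the other vertices of $e'$. In both situations, summation over $k$ gives $C\Lambda^{1/2}\Delta^{1/4}$.

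If all edges have size two, the underlying simple graph is connected, has minimum degree at least two, and has at least five vertices. By Dirac's theorem on long paths \cite{Di}, it contains a path $v_1v_2v_3v_4v_5$. Merge $v_1$ with $v_2$, and $v_4$ with $v_5$. Each pair shares between $1$ and $d-1$ edges, so each merged tensor has norm at most $\nu(f)^2$. Rule (b) at $v_3$ then gives the bound $\nu(f)^5\le C\Delta^{5/4}$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} Put $\eta=\Lambda+\Delta^3$, and take $N$ and $Q$ from Lemma \ref{edge}. Since $\log(1/\eta)\le3\log(1/\Delta)$, Lemma \ref{fourier} shows that $F$ is $(C,\eta)$-regular for small $\Delta$. Lemmas \ref{lind} and \ref{edge} give (\ref{E1}) and (\ref{E2}) with $\chi=\theta(R)$.

The moments $\mu_j=\E H_j(\tilde F)$ satisfy the formal identity
$$\sum_{j\ge0}\mu_jt^j/j!=\exp\Big(\sum_{j\ge3}\tilde\kappa_jt^j/j!\Big).$$
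Hence $\mu_3=\kappa_3$, $\mu_4=\tilde\kappa_4$ and $\mu_j=\tilde\kappa_j+O(\max_{3\le i\le j}\tilde\kappa_i^2)$. By Lemma \ref{cum} and Young's inequality, for $5\le j\le N$,
$$\mu_j^2\le C(\kappa_3^4+\Delta^{5/2}+\Lambda\Delta^{1/2})\le C(\kappa_3^4+|\kappa_4|^{5/2}+\Lambda^{5/4}).$$
In particular, $|Q|_*\le C\sqrt\Delta\le\eta^{1/7}$. Theorem \ref{transfer} now gives
$$I(F\|Z)=\sum_{j=3}^N\frac{\mu_j^2}{(j-1)!}+O\Big(\max_j|\mu_j|^3+\frac\eta{\log(1/\eta)}\Big).$$
We have $\tilde\kappa_4^2=\kappa_4^2+O(|\kappa_4|^{5/2}+\Lambda^{5/4})$ and $\eta/\log(1/\eta)\le C(\Lambda/\log(1/\Lambda)+\Delta^3)$. This proves (\ref{formula}). The last assertion follows from $\kappa_3^2\le C\Delta$. \qed

\medskip
\noindent{\it Proof of Corollary \ref{mixed}.} Lemma \ref{four} gives $\Delta\le C\delta_d(G)$. Apply Lemma \ref{fourier} to $G/s=F+(G-G_d)/s$. It shows that $G$ is $(C,\delta_d(G))$-regular when $\delta_d(G)$ is small, and Theorem \ref{general} applies. \qed

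\subsection{Quadratic forms}
Let $\mathsf A=(a_{uv})$ be a symmetric matrix with zero diagonal and $\sum_{u<v}a_{uv}^2=1$. Put $F=\sum_{u<v}a_{uv}X_uX_v$. Then $\Lambda=\sum_k(\sum_va_{kv}^2)^2\le\Tr(\mathsf A^4)$.

\begin{cor}
Assume (\ref{H}). If $\Tr(\mathsf A^4)\le c$, then (\ref{formula}) holds and
$$I(F\|Z)\le C\big(\Tr(\mathsf A^3)^2+\Tr(\mathsf A^4)^2+\Lambda\big)\le C'\,\Tr(\mathsf A^4).$$
The constants depend only on $\beta$ and $\gamma$.
\end{cor}
\begin{proof}
We have $\kappa_3=\Tr(\mathsf A^3)+\sum_{u<v}a_{uv}^3\E X_u^3\E X_v^3=\Tr(\mathsf A^3)+O(\sqrt\Lambda)$, and $\Tr(\mathsf A^3)^2\le2\Tr(\mathsf A^4)$. Formula (\ref{diagram}) with $j=4$ applies to $F$ itself, and three kinds of hypergraphs occur. Four-cycles contribute $O(\Tr(\mathsf A^4))$. Those with an edge of size four contribute $O(\Lambda)$. Those with edges of sizes $3,3,2$ contribute at most $C\sum_{u,v}a_{uv}^2|(\mathsf A^2)_{uv}|\le C\sqrt{\Lambda\Tr(\mathsf A^4)}$. Hence $|\kappa_4|\le C\Tr(\mathsf A^4)$, and Theorem \ref{main} applies.
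\end{proof}

This gives (\ref{dung}) without its last factor, for a class of variables that contains those of \cite[Corollaries 4.2 and 4.3]{Dung}. When $\Tr(\mathsf A^3)=0$ and the influences are small enough, the rate is the square of the rate in (\ref{dung}).

\subsection{Sums and functions of sample means}
For $d=1$ we have $\Lambda=\sum a_k^4$ and $\kappa_4=O(\Lambda)$. Under (\ref{H}) and for small $\Lambda$, Theorem \ref{main} becomes
\begin{equation}\label{sums}
I\Big(\sum_ka_kX_k\,\Big\|\,Z\Big)=\frac12\Big(\sum_ka_k^3\,\E X_k^3\Big)^2+O\Big(\frac\Lambda{\log(1/\Lambda)}\Big).
\end{equation}
This requires neither identical distributions, nor Poincar\'e constants, nor the conditions on Stein kernels used in \cite[Theorem 4.3]{Dung}. Those conditions can also be replaced by (\ref{H}) in \cite[Corollary 4.4]{Dung}, as follows.

\begin{cor}
Assume (\ref{H}). Let $g\in C^2(\mathbb R)$ have bounded $g',g''$, with $\inf|g'|>0$. Let $F_n$ be the standardization of $g((X_1+\dots+X_n)/n)$. Then $I(F_n\|Z)\le C/n$ for $n\ge n_0$, where $C,n_0$ depend only on $\beta,\gamma,g$.
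\end{cor}
\begin{proof}
We may assume that $g'>0$. Write $F_n=G(S)$ with $S=(X_1+\dots+X_n)/\sqrt n$, and note that $\E S^4\le C$. Taylor's formula gives $\sqrt{n\Var\,g(S/\sqrt n)}=g'(0)+O(n^{-1/2})$. For large $n$ it follows that
$$G'\ge c,\qquad|G''(x)|+|G(x)-x/G'(x)|\le C(1+x^2)/\sqrt n.$$
A change of variables yields
$$\rho_{F_n}(F_n)+F_n=\frac{\rho_S(S)+S}{G'(S)}+G(S)-\frac S{G'(S)}-\frac{G''(S)}{G'(S)^2}.$$
Take $L^2$ norms and use (\ref{sums}).
\end{proof}

\section{Further remarks}\label{s5}
\subsection{The remainder and the moment condition}
\begin{exam}
Fix $d\ge1$ and $2<s\le4$, and put $b=4\sqrt{n\log n}$. Let $U_{j,i}$ be uniform on $[-\sqrt3,\sqrt3]$. Let $\zeta_j$ equal $1$ or $-1$ with probability $b^{-s}/2$ each, and $0$ otherwise. All these variables are independent. Consider the homogeneous sum
$$F=\frac1{\sqrt n}\sum_{j=1}^n\frac{U_{j,1}+b\zeta_j}{\sqrt{1+b^{2-s}}}\,U_{j,2}\cdots U_{j,d}.$$
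Its underlying variables are symmetric and standardized. Uniformly in $n$, they have bounded moments of order $s$ and characteristic functions of size $O(1/|t|)$.

With probability at least $c\,nb^{-s}$, exactly one $\zeta_j$ is nonzero and the corresponding product has modulus at least $b/2$. By symmetry, the sum of the other products then has the same sign with probability $1/2$. Thus, for large $n$,
$$P:=\P(|F|\ge2\sqrt{\log n})\ge c\,nb^{-s},\qquad P_0:=\P(|Z|\ge2\sqrt{\log n})\le n^{-2}.$$
By the Gaussian logarithmic Sobolev inequality, $I(F\|Z)$ is at least twice the relative entropy. The relative entropy is at least $P\log(P/P_0)-P$. Hence
$$I(F\|Z)\ge c\,(n\log n)^{1-s/2}.$$
For $s=4$, condition (\ref{H}) holds, $\kappa_3=0$, $\kappa_4=O(1/n)$ and $\Lambda=d/n$. So the term $\Lambda/\log(1/\Lambda)$ in (\ref{formula}) is of optimal order in every degree. For $s<4$, even the rate $O(1/n)$ fails, so the fourth moment cannot be replaced by a lower one.
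\end{exam}

\subsection{The regularity conditions}
Every random variable with an absolutely continuous density $p$ has a characteristic function bounded by $(\int p'^2/p)^{1/2}/|t|$. So if a sum of $n$ i.i.d.\ variables has finite Fisher information, then $|\E e^{itX_1}|=O(|t|^{-1/n})$, as observed in \cite{BCG}. The last condition in (\ref{H}) is therefore necessary already for i.i.d.\ sums.

The restriction $\Delta\le\Delta_0$ is also needed. The product of two independent standard normal variables has an unbounded density, and hence infinite Fisher information.

Finally, regularity cannot be omitted from Theorem \ref{general}, as an example from \cite{HMP} shows. Let $S$ be a normalized sum of $n$ independent standard normal variables, and let $F$ be the standardization of $S+\epsilon S^2$ with $\epsilon>0$. Then $\delta_2(F)\to0$ as $\epsilon\to0$ and $n\to\infty$, but the density of $F$ is always unbounded.

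\end{document}
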